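# An Optimal Algorithm for Minsum k-Sink Location on Dynamic Flow Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the minsum $k$-sink problem on an $n$-vertex dynamic flow path with arbitrary capacities in deterministic time $O(n+(n-k)\log(n-k))$, for both confluent and non-confluent flows. We prove a matching lower bound for algebraic computation trees, for every $k<n$. For uniform capacities the time improves to $O(n+(n-k)\log\min\{k,n-k\})$. In the worst case over $k$, the best bounds that follow from earlier work are $O(n\log^4 n)$ for arbitrary capacities and $O(n\log^3 n)$ for uniform capacities.

## 1. Introduction

### The problem

We use the formulation of Higashikawa, Katoh, Teruyama and Watase [10, §2]. The vertices $1,\dots,n$ lie at positions $x_1<\dots<x_n$, measured in transit time. Vertex $i$ has supply $w_i>0$, and edge $(i,i+1)$ has capacity $1/r_i>0$. Put
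$$W_i=w_1+\dots+w_i,\qquad W=W_n,\qquad R(i,j)=\max_{i\le h<j}r_h .$$
Identify the supply of vertex $i$ with the interval $[W_{i-1},W_i]$. The arrival times of the particle $z$ at a sink $i$ on its left, and at a sink $j$ on its right, are
$$\theta_i^+(z)=\max\{x_j-x_i+R(i,j)(z-W_{j-1}) : j>i,\ W_{j-1}<z\},$$
$$\theta_j^-(z)=\max\{x_j-x_i+R(i,j)(W_i-z) : i<j,\ W_i>z\},$$
where an empty maximum is $0$. Define the one-sided costs
$$A(i,z)=\int_0^z\theta_i^+,\qquad B(z,j)=\int_z^W\theta_j^- .$$

Let $\mathcal D=\{W_0,\dots,W_n\}$ in the *confluent* model and $\mathcal D=[0,W]$ in the *non-confluent* model. Sinks may be assumed to lie at vertices [10, Lemma 1]. The task is to choose sinks $i_1<\dots<i_k$ and dividers $z_t\in\mathcal D\cap[W_{i_t},W_{i_{t+1}-1}]$ that minimize
$$B(0,i_1)+\sum_{t=1}^{k-1}\bigl(A(i_t,z_t)+B(z_t,i_{t+1})\bigr)+A(i_k,W).\tag{1}$$
We assume $1\le k<n$ and write $g=n-k$ and $k^*=\min\{k,g\}$.

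### Previous results

For confluent flows and uniform capacities, Higashikawa, Golin and Katoh [9] gave an $n^{2+o(1)}$ algorithm, and an $O(n)$ algorithm for $k=1$. They asked whether $O(kn)$ is possible. Benkoczi et al. [4] solved the confluent problem in $O(kn\log^4n)$ time, in $O(kn\log^3n)$ time for uniform capacities, and in $O(n\log n)$ time for $k=1$.

The paper [10] reduces both models to a shortest $(k+1)$-link path in a Monge graph. It evaluates each link in $O(\log^3n)$ time, or $O(\log^2 n)$ for uniform capacities. Using Schieber's algorithm [11], it needs $nS$ evaluations, where
$$S=\min\{O(k),\,2^{O(\sqrt{\log k\log\log n})}\}.$$
Chi and Lian [6] recently solved the Monge path problem with $O(n\log(k^*+1))$ evaluations and operations. Combining [10] with [6] gives the best previous bounds for general $k$ that we know of.

| | Arbitrary capacities | Uniform capacities |
|---|---|---|
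| [10] | $O(nS\log^3n)$ | $O(nS\log^2n)$ |
| [10] with [6] | $O(n\log^3n\,\log(k^*+1))$ | $O(n\log^2n\,\log(k^*+1))$ |
| **This paper** | $\Theta(n+g\log g)$ | $O(n+g\log k^*)$ |

### New results

We work on a real RAM that applies only $+,-,\times,\div$ and comparisons to real numbers.

**Theorem 1.** In both flow models, optimal sinks, dividers and their cost can be computed deterministically in $O(n+g\log g)$ time. For uniform capacities, $O(n+g\log k^*)$ time suffices.

**Theorem 2.** In both flow models and for all $1\le k<n$, every algebraic computation tree that computes the optimal cost for arbitrary capacities has depth $\Omega(n+g\log g)$.

Thus $O(n\log n)$ time, previously known for one sink, suffices for every $k$. The uniform bound is $O(n\log(k+1))$, which answers the question of [9].

The main idea is to compute whole min-plus products rather than individual link costs. We encode $A$ and $B$ by dominance sums over $O(n)$ points (§3). The SMAWK matrix search visits these sums in an order that allows constant amortized time per query, and continuous dividers fit the same search (§4). We then adapt the algorithms of Wilber [13] and of Chi and Lian so that they use only such products (§5). A linear-time reduction to $O(g)$ vertices handles large $k$ (§2).

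## 2. Monge structure and reduction to $O(g)$ vertices

By definition, $\theta_i^+(z)$ is nonincreasing in $i$ and $\theta_j^-(z)$ is nondecreasing in $j$. Hence, for $i\le i'$, $j\le j'$ and $z\le z'$,
$$\begin{aligned}A(i,z)+A(i',z')&\le A(i,z')+A(i',z),\\ B(z,j)+B(z',j')&\le B(z,j')+B(z',j).\end{aligned}\tag{2}$$
For **all** pairs $i,j$, define
$$\omega(i,j)=\min_{z\in\mathcal D}\bigl(A(i,z)+B(z,j)\bigr).$$
This function is nonincreasing in $i$ and nondecreasing in $j$. If $j\le i+1$, it is $0$, attained at $z=W_i$. If $i<j$, every minimizer lies in $[W_i,W_{j-1}]$, so $\omega(i,j)$ depends only on the edges and supplies strictly between $i$ and $j$.

As in [10], $\omega$ is Monge:
$$\omega(i,j)+\omega(i',j')\le\omega(i,j')+\omega(i',j)\qquad(i\le i',\ j\le j').\tag{3}$$
To see this, let $z$ attain $\omega(i,j')$ and let $z'$ attain $\omega(i',j)$. If $z\le z'$, use $z$ for $(i,j)$ and $z'$ for $(i',j')$, and apply (2) to $B$. Otherwise use them the other way round and apply (2) to $A$.

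A *chain* is an increasing sequence of vertices. Its *links* are its consecutive pairs, and its cost is the sum of $\omega$ over its links.

Attach a unit-supply dummy vertex to each end of the network, by an edge of capacity $1/r_1$ and length greater than $x_n-x_1+W\max_h r_h$. Sending supply to a dummy never helps. So minimizing (1) is the same as finding a cheapest chain with $k+1$ links between the dummies. After renumbering, we have the following problem.

> **Chain problem.** Given $2\le K\le n-2$, find a cheapest $K$-link chain from $1$ to $n$, with a minimizing divider for each link.

Such a chain omits $g=n-1-K$ vertices, and this is the same $g$ as before.

Put $\gamma_v=\omega(v-1,v+1)>0$. It is computable in constant time by minimizing one quadratic over an interval or its endpoints. For $i<v<j$, two applications of (3) give
$$\omega(i,j)-\omega(i,v)-\omega(v,j)\ \ge\ \omega(v-1,j)-\omega(v,j)\ \ge\ \gamma_v.\tag{4}$$
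So dropping $v$ from a chain costs at least $\gamma_v$. It costs exactly $\gamma_v$ if both $v-1$ and $v+1$ are on the chain.

**Lemma 3.** If $3g\le n-2$, the chain problem reduces in $O(n)$ time to an instance with at most $6g+1$ vertices. Uniform capacities stay uniform.

*Proof.* By linear-time selection, find a set $V^*$ of $3g$ interior vertices with the smallest values $\gamma_v$.

Suppose an optimal chain omits some $v\notin V^*$. Reinserting $v$ saves at least $\gamma_v$. The other omitted vertices and their neighbours number at most $3g-3$. Hence some $u\in V^*$ is now on the chain together with both its neighbours. Dropping $u$ costs $\gamma_u\le\gamma_v$. Repeating this, we get an optimal chain that omits only vertices of $V^*$.

Every chain costs at most $U=W(x_n-x_1+W\max r_h)$. Contract each maximal run of vertices outside $V^*$ to one vertex of supply $M=1+4U/\min r_h$. Keep the lengths and capacities of the remaining edges, and again ask to omit $g$ vertices. Omitting a subset of $V^*$ costs the same as before. Omitting a contracted vertex costs at least $(\min r_h)M^2/4>U$, so no optimal chain does this. Dividers transfer back by translation. ∎

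Sections 3–5 prove the following.

**Proposition 4.** The chain problem can be solved in $O(n\log n)$ time, and in $O(n\log K)$ time for uniform capacities.

*Proof of Theorem 1 from Proposition 4.* If $g\le k/2$, then $k^*=g$, and we apply Lemma 3 first. Otherwise $n=O(g)$ and $k\le 2k^*$, and we apply the proposition directly. ∎

## 3. The one-sided costs as dominance sums

**Lemma 5.** In $O(n\log n)$ time we can compute auxiliary tables and $O(n)$ *events* $(t,p,\mathbf v)$, where $t$ is a vertex, $p\in[0,W]$ and $\mathbf v\in\mathbb Z\times\mathbb R^5$, with the following property. The sum
$$\sigma^+(i,z)=\sum_{t\ge i,\ p<z}\mathbf v$$
is zero for $z\le W_i$. From $i$ and $\sigma^+(i,z)$ alone, we can compute in $O(1)$ time a polynomial of degree at most two whose value at $z$ is $A(i,z)$.

The sweep in the proof is a version of the cluster merging that Benkoczi et al. [4] use for one sink. We additionally encode its whole history.

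*Proof.* **Rays.** A *ray* $\langle b,y,\rho\rangle$ is the function equal to $y+\rho(z-b)$ on $(b,W]$ and to $-\infty$ for $z\le b$. Let $F_i$ be the upper envelope of the rays $\langle W_{j-1},x_j,R(i,j)\rangle$ for $j>i$. Thus $F_i=x_i+\theta_i^+$ on $(W_i,W]$.

The operator $f\mapsto\sup_{u\le z}(f(u)+r_i(z-u))$ commutes with finite maxima. It replaces the slope $\rho$ of a ray by $\max\{\rho,r_i\}$. So take any family of rays with envelope $F_{i+1}$, raise all slopes below $r_i$ to $r_i$, and add $\langle W_i,x_{i+1},r_i\rangle$. The resulting family has envelope $F_i$.

**The sweep.** Starting from the empty list $L_n$, we compute lists $L_{n-1},\dots,L_1$ in place. The list $L_i$ consists of records $(j,b,y)$, with both the labels $j>i$ and the starting points $b$ increasing. A record stands for the ray $\langle b,y,R(i,j)\rangle$. Its *end* $e$ is the next starting point, or $W$ for the last record. The *key* of consecutive records $(j,b,y)$ and $(j',b',y')$ is $(y'-y)/(b'-b)$.

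After step $i$, the envelope will be $F_i$, and every key will be at least the slope of its left record. Slopes are nondecreasing along the list, so $F_i$ then equals the ray of each record on that record's interval $(b,e]$.

In step $i$, call a record of $L_{i+1}$ *steep* if $R(i+1,j)\ge r_i$. Steep records form a suffix and keep their slopes. Prepend the record $(i+1,W_i,x_{i+1})$, which is not steep. All non-steep records now have slope $r_i$, and the envelope is $F_i$. While some consecutive records $\pi,\pi'$ have key less than $r_i$, do the following, where $(b',e']$ is the interval of $\pi'$.

- If the ray of $\pi$ is at least the ray of $\pi'$ at $e'$, *delete* $\pi'$.
- Otherwise the rays cross in $(b',e')$. *Truncate* $\pi'$ by moving its starting point along its ray to the crossing.

A key with a steep left record is initially at least that record's slope, and both operations preserve this. Hence $\pi$ is never steep.

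Truncation preserves the envelope. So does deletion: on $(b',e']$ the deleted ray is dominated by $\pi$. Beyond $e'$ it is dominated by its successor if it is steep, and by the parallel ray of $\pi$ otherwise. When the loop ends, both required properties therefore hold. Since $\pi$ is never steep, we also have:

> $(*)$ If a steep record survives step $i$, no record after it changes in that step.

Only the first steep record can be truncated, and its left key then becomes $r_i$. Two truncations in the same step are thus separated by a deletion. The whole sweep therefore makes $O(n)$ operations. We keep the keys in a priority queue and obtain slopes from range-maximum queries, which take $O(1)$ time after linear preprocessing [3]. The total time is $O(n\log n)$.

**Tables.** For a record $j$ put $\alpha_j=(e-b)^2/2$. Store
$$Q_i=\sum_{j\in L_i}\alpha_j,\qquad Z_i=\sum_{j\in L_i}R(i,j)\alpha_j .$$
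To maintain these sums, keep the $\alpha_j$ in a range-sum tree indexed by label. Keep on a stack the runs of labels on which $R(i,\cdot)$ is constant. Step $i$ pops the runs of value at most $r_i$, corrects $Z$ by one range sum for each, and pushes one run. Each list operation changes $O(1)$ values $\alpha_j$. This also takes $O(n\log n)$ time.

**Events.** Let each record contribute the step function
$$(j,b,e,y,\,y(e-b),\,\alpha_j)\,[z>b]\;-\;(j,b,e,y,0,0)\,[z>e].$$
Whenever step $t$ creates, deletes or changes a record (including its end), emit at most four events with time $t$ that replace its old contribution by its new one.

There are $O(n)$ events, and $\sigma^+(i,\cdot)$ is the sum of the contributions of $L_i$. It vanishes for $z\le W_i$, where $A(i,z)=0$. If $z$ lies in the interval of record $j$, then
$$\sigma^+(i,z)=(j,b,e,y,P,Q),$$
where $P$ and $Q$ are the sums of $y(e-b)$ and of $\alpha$ over the records up to and including $j$.

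**Recovering $A$.** Find $h\in[i,j-1]$ with $r_h=R(i,j)$. Record $j$ is steep in steps $h-1,\dots,i$. By $(*)$, the records after $j$ are the same in $L_h$ and $L_i$, with the same slopes. Their $\alpha$-values sum to $Q_i-Q$. All other records of $L_h$ have slope $r_h$. So the records after $j$ contribute $Z_h-r_h(Q_h-Q_i+Q)$ to both $Z_h$ and $Z_i$.

Integrating $F_i$ up to $e$ and subtracting the part beyond $z$ now gives
$$A(i,z)=P+Z_i-Z_h+r_h(Q_h-Q_i+Q)-\int_z^e\bigl(y+r_h(u-b)\bigr)\,du-x_i(z-W_i).$$
This is the required polynomial. ∎

The mirror-image construction encodes $B(z,j)$ by a sum $\sigma^-(j,z)$ over events with $t\le j$ and $p>z$. This sum vanishes for $z\ge W_{j-1}$.

### Cells and sizes

The points $W_i$ and all event positions cut $[0,W]$ into $O(n)$ closed *cells*, numbered from left to right. Each cell *belongs* to the vertex whose supply contains it.

Both sums are constant in the interior of a cell $q$; write $\sigma^\pm(i,q)$ for these values. By continuity, the resulting polynomials give $A$ and $B$ on the closed cell.

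Replace the position of each event of $\sigma^+$ by the cell that starts there, and that of each event of $\sigma^-$ by the cell that ends there. Discard an event if there is no such cell. Then $\sigma^\pm(i,q)$ are sums over quadrants of the integer grid (vertices) × (cells).

Define the *size* of a vertex $v$ by
$$\mu_v=\#\{\text{cells of }v\}+\#\{\text{events with time }v\}+\#\{\text{events in cells of }v\}.$$
Write $\mu[a,b]=\sum_{v=a}^b\mu_v$ and $N=\mu[1,n]$. Then $\mu_v\ge1$ and $N=O(n)$, although a single vertex may have large size.

### Uniform capacities

If all $r_i$ equal $r$, we skip the sweep. We take the cells to be the intervals $[W_{v-1},W_v]$ and set $\mu_v=1$. Put
$$\phi_j=x_j-rW_{j-1},\qquad T_j=\sum_{u\ge j}w_u\max\{\phi_j,\dots,\phi_u\},\qquad T_{n+1}=0.$$
Let $j'$ be the first index after $j$ with $\phi_{j'}>\phi_j$, or $n+1$ if there is none. Then $T_j=\phi_j(W_{j'-1}-W_{j-1})+T_{j'}$, so a stack computes all $T_j$ in $O(n)$ time.

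For $z$ in cell $v>i$, let $p$ maximize $\phi$ on $[i+1,v]$. Then
$$A(i,z)=\tfrac r2(z^2-W_i^2)+T_{i+1}-T_p+\phi_p(z-W_{p-1})-x_i(z-W_i).$$
Indeed, $F_i(z)=rz+\max\{\phi_{i+1},\dots,\phi_u\}$ inside cell $u$, and the terms with $u\ge p$ cancel in $T_{i+1}-T_p$. The same holds symmetrically for $B$. So after $O(n)$ preprocessing, every cell polynomial is available in $O(1)$ time.

## 4. Min-plus products in linear time

Fix a *window* $[a,b]$ of vertices and put $\mu=\mu[a,b]$. Its *rectangle* is $[a,b]\times\{\text{cells of }a,\dots,b\}$. Call the two axes $X$ and $Y$, in either order. Let $\sigma$ be $\sigma^+$ or $\sigma^-$.

For $1\le 2^\ell\le2\mu$, an *$\ell$-pass* is an online sequence of queries $(\xi,\eta)$ in the rectangle such that:

- the $Y$-coordinate $\eta$ never decreases;
- the $X$-coordinate $\xi$ is always a multiple of $2^\ell$;
- the number of queries and the total variation of $\xi/2^\ell$ are both $O(\mu/2^\ell)$.

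**Lemma 6.** After one global preprocessing in $O(n\log n)$ time, the values of $\sigma$ along any $\ell$-pass in any window can be computed in $O(\mu\,2^{-\ell/2})$ time.

*Proof.* For each axis, consider all dyadic intervals $[u2^s,(u+1)2^s)$ and $(u2^s,(u+1)2^s]$. For each interval, store the events whose coordinate lies in it, sorted by the other coordinate, with prefix sums. This is a standard range tree, built by merging in $O(n\log n)$ time.

Moving the query point along one axis changes $\sigma$ by a signed sum. The sum runs over the events in the strip crossed whose other coordinate lies in a half-line. Let $\Delta$ be one plus the width of the strip plus its number of events. Split the strip into $O(\log(1+\Delta))$ dyadic strips and do a binary search in each. This *general move* costs $O(\log^2(1+\Delta))=O(\sqrt\Delta)$.

At vertex $a$ and its first cell, $\sigma=0$. Two general moves, each with $\Delta=O(\mu)$, take us from there to the first query. We also use general moves for all later changes of $\eta$. Their strips are disjoint and lie within the $Y$-range of the rectangle, so their values $\Delta$ sum to $O(\mu)$.

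Split each change of $\xi$ into steps of length $2^\ell$. One step crosses one stored strip. For each of the $O(\mu/2^\ell)$ such strips in the rectangle, keep a pointer into its list, initially at the start. On crossing the strip, advance its pointer to the current $\eta$ by doubling search and read off the sum. This costs $O(\sqrt\Delta)$, where $\Delta$ is now one plus the advance. Since $\eta$ never decreases, no pointer moves back, however often its strip is crossed. So these values $\Delta$ also sum to $O(\mu)$.

In all there are $O(\mu/2^\ell)$ moves, with $\sum\Delta=O(\mu)$. By Cauchy–Schwarz, $\sum\sqrt\Delta=O(\mu2^{-\ell/2})$. ∎

**Lemma 7.** Consider a Monge matrix whose rows are consecutive $X$-coordinates of the rectangle. Suppose it has $O(\mu)$ columns, labelled by nondecreasing $Y$-coordinates of the rectangle. Suppose also that each entry is computable in $O(1)$ time from $\sigma$ at the corresponding point. Then all leftmost row minima can be found in $O(\mu)$ time.

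*Proof.* Run SMAWK [1], using at recursion level $\ell$ the rows divisible by $2^\ell$, and stopping when one row remains. If level $\ell$ is reached, then $2^\ell\le2\mu$, and the level has $O(\mu/2^\ell)$ rows and input columns. It has two phases.

*Reduction* scans the columns from left to right with a stack. At stack height $s$, it compares the current column with the top column in the $s$-th row, and pops while the current column is strictly better. It then pushes the current column unless the stack is full. When a column is pushed to height $s$, we compute and store its entry in the $s$-th row. Thus every query lies in the current column. The queried row follows the stack height, whose total variation is linear in the number of columns. So this phase is an $\ell$-pass.

*Interpolation* follows the recursive call. It scans each remaining row between the minima of the neighbouring rows. Both coordinates are nondecreasing, so this is also an $\ell$-pass.

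By Lemma 6, the total time is $\sum_\ell O(\mu2^{-\ell/2})=O(\mu)$. ∎

The next lemma splits a link into two steps, from sink to divider and from divider to sink. For discrete dividers this split appears in [8, 4]. The staircase in the proof extends it to continuous dividers without intersecting parabolas.

**Lemma 8 (product).** Let $I,J\subseteq[a,b]$ be intervals, and let numbers $d_i$ be given for $i\in I$. In $O(\mu[a,b])$ time we can compute
$$\min_{i\in I}\bigl(d_i+\omega(i,j)\bigr)\qquad\text{for all }j\in J,$$
each with a minimizing $i$ and a minimizing divider.

*Proof.* Each $\omega(i,j)$ involved has a minimizer in $[W_{a-1},W_b]$, so only the cells of the window matter.

Let $\iota(z)$ be the smallest $i\in I$ that minimizes $d_i+A(i,z)$. By (2), $\iota$ is nondecreasing. Use Lemma 7, with cells as rows and $I$ as columns, to compute the value $\iota_q$ of $\iota$ at the right endpoint of each cell $q$. For the first cell $q$ of the window, set $\iota_{q-1}=\min I$.

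List the pairs $(q,i)$ with $\iota_{q-1}\le i\le\iota_q$ in lexicographic order. This *staircase* has $O(\mu)$ pairs and is nondecreasing in both coordinates. It contains $(q,\iota(z))$ for every $z$ in cell $q$. One $0$-pass gives the polynomial $A(i,\cdot)$ on cell $q$ for every pair. Discard the pairs whose cell misses $\mathcal D$, and define
$$M\bigl(j,(q,i)\bigr)=d_i+\min_{z\in\mathcal D\cap\,\text{cell }q}\bigl(A(i,z)+B(z,j)\bigr).$$
Given $\sigma^-(j,q)$, an entry takes $O(1)$ time: we minimize a quadratic over an interval, or over at most two points.

The minimum of row $j$ is the required value. Indeed, each entry is at least $d_i+\omega(i,j)$. Conversely, in an optimal pair $(i,z)$ we may replace $i$ by $\iota(z)$.

It remains to show that $M$ is Monge. Let $j<j'$, and let $c=(q,i)$ precede $c'=(q',i')$. Let $z$ attain $M(j',c)$ and let $z'$ attain $M(j,c')$.

- If $z\le z'$, use $z$ for $(j,c)$ and $z'$ for $(j',c')$, and apply (2) to $B$.
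- If $z>z'$, then $q=q'$. So we may use $z'$ for $(j,c)$ and $z$ for $(j',c')$, and apply (2) to $A$.

In both cases $M(j,c)+M(j',c')\le M(j',c)+M(j,c')$. A second application of Lemma 7 finishes the proof.

For uniform capacities all entries take $O(1)$ time, and ordinary SMAWK replaces Lemmas 6 and 7. ∎

The numbers $d_i$ are only added and compared. So Lemma 8 also holds for $d_i\in\mathbb R+\mathbb Z\epsilon$, where $\epsilon$ is a positive infinitesimal.

## 5. From products to a cheapest $K$-link chain

We follow the strategy of Chi and Lian [6]: estimate the right Lagrange multiplier on blocks, and repeatedly halve the number of blocks. Their theorem assumes constant-time link costs and their blocks have nearly equal length. We therefore prove a variant that uses only Lemma 8 and allows vertices of unequal size.

### 5.1 A penalty per link

A chain from $a$ to $b$ is *$\lambda$-optimal* if it minimizes its cost plus $\lambda$ times its number of links. The following is Wilber's algorithm [13], with windows measured by size.

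**Lemma 9.** For $\lambda\ge0$, the $\lambda$-optimal chains from $a$ to $b$ with the fewest and with the most links, and their costs, can be found in $O(\mu[a,b])$ time.

*Proof.* For $\lambda=0$ the unique optimum uses every vertex. Otherwise replace $\lambda$ by $\lambda\pm\epsilon>0$ to break ties. We must compute $D_a=0$ and
$$D_j=\lambda+\min_{a\le i<j}\bigl(D_i+\omega(i,j)\bigr).$$

Maintain indices $u\le c$, initially both $a$. The invariant is that $D_a,\dots,D_c$ are known, and every $j>c$ has an optimal predecessor at least $u$.

While $c<b$, let $p\in[c+1,b]$ be largest with $\mu[c+2,p]\le\mu[u,c+1]$. With two products, compute for $c<j\le p$
$$G_j=\lambda+\min_{u\le i\le c}\bigl(D_i+\omega(i,j)\bigr),\qquad H_j=\lambda+\min_{c<i\le p}\bigl(G_i+\omega(i,j)\bigr).$$
Since $G$ is nondecreasing, the terms of $H_j$ with $i\ge j$ exceed $G_j$. Hence, if $D_i=G_i$ for all $c<i<j$, then $D_j=\min\{G_j,H_j\}$. There are two cases.

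1. If $H_j\ge G_j$ for all $j$, then $D_j=G_j$ on $(c,p]$. Set $c\leftarrow p$.
2. Otherwise let $j_0$ be the first index with $H_{j_0}<G_{j_0}$. Then $D_j=G_j$ for $c<j<j_0$, and $D_{j_0}=H_{j_0}$, with an optimal predecessor in $(c,j_0)$. By (3), this predecessor is at least as good as any $i\le c$ for all later $j$. Set $u\leftarrow c+1$ and then $c\leftarrow j_0$.

A round costs $O(\mu[u,c+1])$. In rounds of type 2, the intervals $[u,c]$ are disjoint and the vertices $c+1$ are distinct. In a non-final round of type 1, we have $\mu[u,c+1]<\mu[c+2,p+1]$, and the intervals $[c+2,p+1]$ are disjoint. The total is $O(\mu[a,b])$. ∎

### 5.2 Savings and blocks

We need the standard exchange argument for Monge paths [2, 12].

**Lemma 10.** Let $P=(p_0,\dots,p_s)$ and $Q=(q_0,\dots,q_t)$ be chains with $p_0=q_0$, $q_t\le p_s$ and $1\le s\le t$. Let $0\le d\le t-s$. In linear time we can find a chain with the endpoints of $P$ and $s+d$ links, and a chain with the endpoints of $Q$ and $t-d$ links, whose total cost is at most that of $P$ and $Q$.

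*Proof.* Take the largest $i\le s-1$ with $p_i\le q_{i+d}$. Then $q_{i+d+1}\le p_{i+1}$: by maximality if $i<s-1$, and because $q_t\le p_s$ otherwise. Apply (3) to the chains $(q_0,\dots,q_{i+d},p_{i+1},\dots,p_s)$ and $(p_0,\dots,p_i,q_{i+d+1},\dots,q_t)$. ∎

For a *block* $I=[a,b]$, let $f_I(t)$ be the least cost of a $t$-link chain from $a$ to $b$. Its *savings* are
$$\delta_I(t)=f_I(t)-f_I(t+1),\qquad 1\le t<b-a.$$
Lemma 10 with $t=s+2$ and $d=1$ shows that $f_I$ is convex, so the savings are nonincreasing. They are positive, because the last one equals some $\gamma_v$.

Let $c_I(\lambda)$ be the number of savings greater than $\lambda$. If $a<b$, the fewest links on a $\lambda$-optimal chain is $\kappa_I(\lambda)=1+c_I(\lambda)$. The most links is one plus the number of savings at least $\lambda$. For a singleton, $\kappa_I=c_I=0$. We omit the subscript when $I=[1,n]$.

For an integer $m\ge1$, define the *$m$-partition* as follows. Lay half-open intervals of lengths $\mu_1,\dots,\mu_n$ end to end. A vertex whose interval contains one of the points $N/m,\dots,(m-1)N/m$ forms a singleton block. The maximal runs of other vertices form the remaining blocks. There are fewer than $2m$ blocks, and each non-singleton block has size at most $N/m$.

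Let $\bar\delta_m(1)\ge\bar\delta_m(2)\ge\cdots$ be the savings of all these blocks, merged with multiplicity. Extend $\delta$ and $\bar\delta_m$ by $+\infty$ at indices $\le0$, and by $0$ past their ends. Note that $\bar\delta_1=\delta$.

The next lemma is our form of the boundary-release lemma of [6].

**Lemma 11.** For every integer $t$, we have $\delta(t+4m)\le\bar\delta_m(t)\le\delta(t-4m)$.

*Proof.* Fix $\lambda\ge0$. First, $\kappa_I$ is monotone under inclusion of blocks. Suppose that extending a block to the right lowered $\kappa$ from $t$ to $s$. Lemma 10 with $d=t-s$ would then give a $\lambda$-optimal $s$-link chain for the smaller block, a contradiction. Extension to the left is symmetric.

Take a $\lambda$-optimal chain from $1$ to $n$ with fewest links. Each of its contiguous subchains is also $\lambda$-optimal with fewest links. Let $\nu_I$ be its number of vertices in block $I$. Comparing $I$ with the subchain inside $I$, and with the shortest subchain spanning $I$, gives $\nu_I-1\le\kappa_I\le\nu_I+1$. Hence $\nu_I-2\le c_I\le\nu_I$, and this also holds for singletons.

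Since $\sum_I\nu_I=c(\lambda)+2$, we get $\bigl|\sum_Ic_I(\lambda)-c(\lambda)\bigr|\le4m$ for all $\lambda\ge0$. Taking $\lambda=\bar\delta_m(t)$ gives the first inequality, and taking $\lambda=\delta(t-4m)$ gives the second. If the chosen value is infinite, the inequality is trivial. ∎

### 5.3 Proof of Proposition 4

We compute $\delta(K)$. Let $m$ run downward through the powers of two, from the least one that is at least $K$, to $1$. Before round $m$ we hold finite numbers $\lambda_-,\lambda_+$ with
$$\delta(K+16m)\le\lambda_-\le\delta(K)\le\lambda_+\le\delta(K-16m).\tag{5}$$

**Initialization.** For the first $m$, take $\lambda_+=\omega(1,n)$ and $\lambda_-=\bar\delta_m(K+4m)$. These satisfy (5), by Lemma 11 and because $\omega(1,n)\ge\delta(1)$. The value $\lambda_+$ takes one product.

To compute $\lambda_-$, define in each block $I=[a,b]$
$$d^1_j=\omega(a,j),\qquad d^{t+1}_j=\min_{i\in I}\bigl(d^t_i+\omega(i,j)\bigr).$$
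Each $d^t$ is nondecreasing in $j$, so indices $i>j$ are no better than $i=j$. Hence $d^t_j$ is the least cost of reaching $j$ with at most $t$ links, and $d^t_b=f_I(t)$ for $t\le b-a$. The next saving of a block therefore costs one product, which takes $O(N/m)$ time. Merging the blocks with a heap yields the first $K+4m=O(m)$ savings in $O(N+m\log m)$ time.

**Round $m$.** If $\lambda_-=\lambda_+$, we know $\delta(K)$. Otherwise, by Lemma 11 and (5), the condition $\lambda_-<\bar\delta_m(t)<\lambda_+$ implies $|t-K|<20m$. So fewer than $40m$ block savings lie in $(\lambda_-,\lambda_+)$. We list them as follows.

In each non-singleton block $I$, use Lemma 9 to find the most links $s$ at $\lambda_+$ and the fewest links $t$ at $\lambda_-$. This also gives $f_I(s)$ and $f_I(t)$. Exactly $s-1$ savings of $I$ are at least $\lambda_+$, and those in the open interval are $\delta_I(s),\dots,\delta_I(t-1)$.

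Recover these by the chord method of Eisner and Severance [7]. If $s<t$, apply Lemma 9 with $\lambda=(f_I(s)-f_I(t))/(t-s)$.

- If the optimal penalized cost is $f_I(s)+\lambda s$, convexity makes $f_I$ affine on $[s,t]$.
- Otherwise, by convexity, the chain found has $u$ links with $s<u<t$. It gives $f_I(u)$, and we recurse on $[s,u]$ and $[u,t]$.

This takes at most $2(t-s)$ calls. The round thus makes $O(m)$ calls in all, each of cost $O(N/m)$.

After sorting the listed savings, we know $\bar\delta_m(t)$ clamped to $[\lambda_-,\lambda_+]$ for every $t$. If $m=1$, this gives $\delta(K)$. Otherwise set
$$\lambda_-\leftarrow\max\{\lambda_-,\bar\delta_m(K+4m)\},\qquad\lambda_+\leftarrow\min\{\lambda_+,\bar\delta_m(K-4m)\}.$$
Lemma 11 gives
$$\delta(K+8m)\le\bar\delta_m(K+4m)\le\delta(K)\le\bar\delta_m(K-4m)\le\delta(K-8m).$$
So both new values are clamped values that we know, and (5) holds for $m/2$.

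**Output.** At $\lambda=\delta(K)$, Lemma 9 gives $\lambda$-optimal chains with $s\le K$ and $t>K$ links. Apply Lemma 10 with $d=K-s$. The total penalized cost does not increase, so both new chains are $\lambda$-optimal. One of them has $K$ links, and it is therefore a cheapest $K$-link chain. One product per link recovers the dividers in $O(N)$ total time.

Round $m$ costs $O(N+m\log m)$, so the search takes $O(n\log K)$ time. Preprocessing takes $O(n\log n)$ time in general and $O(n)$ time for uniform capacities. This proves Proposition 4, and with it Theorem 1. ∎

## 6. Proof of the lower bound

In this section $n$ is again the size of the original network. We use Ben-Or's theorem [5]: an algebraic computation tree that decides membership in a subset of $\mathbb R^m$ with $C$ connected components has depth $\Omega(\log C)-O(m)$.

### A set with many components

Call $s\in[1,m]^m$ *admissible* if $\sum s_j=\sum j$ and $\sum s_j^2=\sum j^2$, where $j$ runs over $1,\dots,m$. For $1\le p\le m$, put
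$$t_p=p+\tfrac12,\qquad H_p(s)=\sum_j\max\{0,t_p-s_j\},\qquad H_p^0=H_p(1,\dots,m).$$
Let $\mathcal S$ be the set of admissible $s$ with $H_p(s)\ge H_p^0$ for all $p$.

**Claim.** Every permutation of $(1,\dots,m)$ is an isolated point of $\mathcal S$.

Every permutation lies in $\mathcal S$. By symmetry it suffices to consider a point of $\mathcal S$ with $s_j=j+\eta_j$ and $|\eta_j|<1/2$. Put $E_p=\sum_{j\le p}\eta_j$. Then $E_m=0$ and $-E_p=H_p(s)-H^0_p\ge0$. Summation by parts gives
$$0=\sum s_j^2-\sum j^2=\sum\eta_j^2-2\sum_{p<m}E_p .$$
Hence $\eta=0$, proving the claim.

So $\mathcal S$ has at least $m!$ components, and deciding it needs depth $\Omega(m\log m)$.

### A one-sink gadget

Assume $g\ge24$, and write $g+1=5m+e$ with $m\ge5$ and $0\le e\le4$. Put $\varepsilon=1/(2m)$ and $\Lambda=5m^2$. For admissible $s$, the gadget has the following $g+1$ vertices, from left to right.

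1. First come $e$ vertices of supply $\varepsilon$, then $2m$ vertices of supply $1$. Each is followed by an edge of length $\Lambda$ and capacity $1/t_m$.
2. Next comes $u_m$, of supply $1$, then $u_{m-1},\dots,u_1$, of supply $\varepsilon$. The edge to the right of $u_p$ has capacity $1/t_p$. The edge $u_pu_{p-1}$ has a length $\ell_p\ge1$, fixed below.
3. Last come $a_1,b_1,\dots,a_m,b_m$, of supply $1$, joined by edges of capacity $1$. Vertex $a_j$ is at distance $j\Lambda$ from $u_1$, and $b_j$ is at distance $s_j$ beyond $a_j$.

Place the sink at $u_p$. Consider an edge that is neither incident to the sink nor of the form $a_jb_j$. Its length is at least $t_m$ times the supply at its end nearer the sink, even if a pair $a_j,b_j$ is counted as one supply of $2$. So, in the maximum defining $\theta^\pm$, the term of its farther end dominates the terms of all nearer vertices.

Thus the only interaction between vertices is that $a_j$ delays the supply of $b_j$ by $\max\{0,t_p-s_j\}$. We obtain
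$$\operatorname{cost}(u_p)=\operatorname{Dist}(u_p)+V_p+H_p(s)-H_p^0,$$
where
$$\operatorname{Dist}(u)=\sum_vw_v|x_v-x_u|,\qquad V_p=H_p^0+\tfrac12\sum_{v\ne u_p}w_v^2R(v,u_p),$$
and $R$ is extended symmetrically. The number $V_p$ depends on neither $s$ nor the lengths. Since $\sum s_j$ is fixed, $\operatorname{Dist}(u_p)$ does not depend on $s$.

**Equalizing the candidates.** In passing from $V_{p-1}$ to $V_p$, the terms of the $2m$ vertices in the third group grow by $m$ in total. The term of $u_p$, which is at most $t_m/2$, disappears. No other term decreases. Hence $V_p-V_{p-1}\ge m-t_m/2\ge2$.

The supply to the left of the edge $u_pu_{p-1}$ exceeds the supply to its right by
$$\beta_p=1+(e+m-2p+1)\varepsilon\in[\tfrac12,2].$$
Set $\ell_p=(V_p-V_{p-1})/\beta_p\ge1$. Then $\operatorname{Dist}(u_{p-1})-\operatorname{Dist}(u_p)=V_p-V_{p-1}$. So $\operatorname{Dist}(u_p)+V_p$ is a constant $T$, independent of $p$ and $s$.

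**Excluding other sinks.** Across each edge left of $u_m$ or right of $u_1$, the side containing the $u_p$ has at least one more unit of supply than the other side. The two innermost such edges have length $\Lambda$, and $\operatorname{Dist}(u_1)\ge\operatorname{Dist}(u_m)$. So every vertex $v$ outside the second group has
$$\operatorname{cost}(v)\ge\operatorname{Dist}(v)\ge\operatorname{Dist}(u_m)+\Lambda .$$
On the other hand, $\sum w_v^2\le4m+2$ and $H_m(s)\le mt_m$. Hence
$$\operatorname{cost}(u_m)\le\operatorname{Dist}(u_m)+(3m+1)t_m<\operatorname{Dist}(u_m)+\Lambda .$$
Every optimal sink is therefore some $u_p$, and
$$\mathrm{OPT}=T+\min_p\bigl(H_p(s)-H_p^0\bigr).\tag{6}$$

### The term $g\log g$

Append $k-1$ unit-supply vertices, by edges longer than both $T+\Lambda$ and every possible arrival time inside the gadget. The network now has $n$ vertices.

If the gadget or an appended vertex had no sink, the cost would exceed $T+\Lambda$, which is more than (6). So an optimal solution has exactly one sink in the gadget. Sending supply out of the gadget does not help, so (6) is also the optimal $k$-sink cost.

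Consequently $s\in\mathcal S$ if and only if $s$ is admissible and $\mathrm{OPT}\ge T$. Testing admissibility and computing the input numbers that depend on $s$ takes $O(m)$ operations. All other input numbers are constants. This gives the bound $\Omega(m\log m)=\Omega(g\log g)$.

This bound also holds for algorithms that output only the sinks, since $H_p(s)$ can be evaluated in $O(m)$ time once $u_p$ is known.

### The term $n$

If $3g>n-2$, the previous bound suffices. Otherwise take all supplies, lengths and capacities equal to $1$. All interior vertices have the same value $\gamma_v=\gamma$, and the two end vertices have values at least $\gamma$. By (4), every solution costs at least $g\gamma$. Omitting any $g$ pairwise nonadjacent interior vertices attains this cost.

Since $3g\le n-2$, every interior vertex belongs to such a set. Halving the supply of any one interior vertex therefore lowers the optimum. So on this input the tree must read all $n-2$ interior supplies. This proves Theorem 2. ∎

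The gadget uses many different capacities. We leave open whether the uniform bound of Theorem 1 is optimal.

## References

1. A. Aggarwal, M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2 (1987).
2. A. Aggarwal, B. Schieber, T. Tokuyama. Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications. *Discrete Comput. Geom.* 12 (1994).
3. M. Bender, M. Farach-Colton. The LCA problem revisited. *LATIN* 2000.
4. R. Benkoczi, B. Bhattacharya, Y. Higashikawa, T. Kameda, N. Katoh. Minsum $k$-sink problem on path networks. *Theoret. Comput. Sci.* (2020). arXiv:1810.10631.
5. M. Ben-Or. Lower bounds for algebraic computation trees. *STOC* 1983.
6. S. Chi, J. Lian. A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs. arXiv:2611.37194 (2026).
7. M. Eisner, D. Severance. Mathematical techniques for efficient record segmentation in large shared databases. *J. ACM* 23 (1976).
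8. R. Hassin, A. Tamir. Improved complexity bounds for location problems on the real line. *Oper. Res. Lett.* 10 (1991).
9. Y. Higashikawa, M. Golin, N. Katoh. Multiple sink location problems in dynamic path networks. *Theoret. Comput. Sci.* (2015). See also arXiv:1405.5613.
10. Y. Higashikawa, N. Katoh, J. Teruyama, K. Watase. Almost linear time algorithms for minsum $k$-sink problems on dynamic flow path networks. arXiv:2010.05729 (2020).
11. B. Schieber. Computing a minimum weight $k$-link path in graphs with the concave Monge property. *J. Algorithms* 29 (1998).
12. J. Z. Wan. Finding a shortest $M$-link path in a Monge directed acyclic graph. arXiv:2408.00227 (2024).
13. R. Wilber. The concave least-weight subsequence problem revisited. *J. Algorithms* 9 (1988).
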